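\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\tp}{\tilde{\mathfrak p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}
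\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ind}{^{\rm ind}}
\newcommand{\nor}{^{\rm nor}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[General Fefferman-type constructions]{Reconstruction, Characterisation and Normality for General Fefferman-Type Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fefferman-type construction uses an inclusion of Lie groups to pass from one type of parabolic geometry to another. The induced Cartan connection need not be normal, and such constructions have mostly been analysed one at a time. We prove results that hold for all of them. The curvature of the original geometry and all its derivatives can be recovered polynomially from the curvature of the Fefferman space. In particular, the latter is flat only if the former is. Fefferman spaces are characterised by a natural system of finite type, which takes the place of a holonomy reduction. If the induced connection is torsion-free, then it is normal. Finally, among the constructions of conformal structures from geometries with absolutely simple Lie algebra, we determine those that can be normal on a curved geometry.
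\end{abstract}

\maketitle

\section{Introduction}

Conformal, projective and CR structures are examples of \emph{parabolic geometries}. Each is encoded by a Cartan connection modelled on a flag manifold $G/P$, and a \emph{normality} condition on the curvature makes this connection canonical. Suppose that $G$ is contained in a larger group $\wt G$ and has an open orbit on a flag manifold $\wt G/\wt P$ which fibres over $G/P$. Then a geometry of type $(G,P)$ on $M$ induces a geometry of type $(\wt G,\wt P)$ on a natural bundle $\wt M\to M$. This is a \emph{Fefferman-type construction} in the sense of \v Cap \cite{cap-two,book}. Its prototype is Fefferman's conformal structure on a circle bundle over a CR manifold \cite{fefferman}.

The induced Cartan connection may fail to be normal. Normality has been proved separately for CR structures \cite{cap-gover-tractors}, for quaternionic contact structures \cite{alt-qc}, and for the conformal structures of Nurowski \cite{nurowski} and Bryant \cite{bryant}, see \cite{hammerl-sagerschnig}. In these cases the resulting structures are recognised by their holonomy \cite{alt-qc,cap-gover-holonomy,hammerl-sagerschnig}. Constructions with $\wt M=M$ were studied by Doubrov and Slov\'ak \cite{doubrov-slovak}. Without normality, holonomy no longer characterises the Fefferman spaces, and it is not even clear that normalising leaves any curvature behind. Hammerl, Sagerschnig, \v Silhan, Taghavi-Chabert and \v Z\'adn\'\i k \cite{hsstz} gave a complete treatment of one non-normal construction, from projective to split-signature conformal structures. They proposed to treat others, notably the one for non-integrable almost CR structures. Fefferman spaces over almost CR manifolds have been investigated by other methods by Leitner \cite{leitner} and Taghavi-Chabert \cite{taghavi}.

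The present paper deals with all Fefferman-type constructions at once. We only need the induced connection to be regular, so that it can be normalised. This is automatic if the target is $|1|$-graded, e.g., conformal. The main results are the following.
\begin{itemize}
\item \emph{Reconstruction} (Theorem~\ref{thm-rec}). All curvature invariants of the original geometry are universal polynomials in the homogeneous parts of the invariants of the normalised connection. Hence $\wt M$ is flat if and only if $M$ is flat.
\item \emph{Characterisation} (Theorem~\ref{thm-char}). The ways of presenting a given normal geometry as a Fefferman space correspond to integral manifolds of a natural distribution on which a natural curvature expression vanishes.
\item \emph{Normality} (Theorem~\ref{thm-normal}). A torsion-free induced connection is always normal, and torsion-freeness can be read off from the harmonic curvature of $M$. For conformal and projective targets this gives a necessary and sufficient criterion for normality.
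\item \emph{Classification} (Theorem~\ref{thm-class}). For conformal targets and absolutely simple $\g$, normality forces flatness outside five classical families. Within these families it is equivalent to torsion-freeness of $M$.
\end{itemize}

The characterisation is simplest for what we call \emph{graded} constructions. These include the projective and the almost CR case. Here the distribution lives on the Cartan bundle of $\wt M$, and a presentation as a Fefferman space is determined by a single frame, just as a holonomy reduction is. Consequently, an isomorphism of Fefferman spaces that respects one adapted frame comes locally from an isomorphism of the original geometries.

The reconstruction rests on one observation. To leading order, normalisation changes the curvature by a coboundary with values in $\tg$. Since $\g$ is a direct summand of $\tg$, such a coboundary cannot cancel a normal curvature with values in $\g$. The results on normality combine \v Cap's use of the Bianchi identity \cite{cap-corr} with computations on Kostant's extremal vectors, a technique familiar from Kruglikov and The \cite{kruglikov-the}.

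We point out two limitations. The general characterisation is given by a finite recursion, not by a closed formula as in \cite{hsstz}. Also, for targets whose normal connections may have torsion, we do not classify the constructions that are normal but not torsion-free.

\section{Parabolic geometries}

We follow \cite{book}, where the general facts of this section can be found.

\subsection{Cartan connections and their invariants}

Let $G$ be a connected real semisimple Lie group and $P$ a parabolic subgroup such that $\p$ contains no simple ideal of $\g$. We fix a compatible grading $\g=\g_-\oplus\g_0\oplus\p_+$, with grading element $E$. Let $(\G\to M,\om)$ be a Cartan geometry of type $(G,P)$. For $X\in\g$ put $\xi_X=\om^{-1}(X)$, and write $D_X$ for differentiation along $\xi_X$. The curvature function $\ka$ is determined by
\begin{equation}\label{structure}
[\xi_X,\xi_Y]=\xi_{[X,Y]-\ka(X,Y)} .
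\end{equation}
It is $P$-equivariant, with values in $\Lambda^2(\g/\p)^*\otimes\g\cong\Lambda^2\p_+\otimes\g\cong\Lambda^2\g_-^*\otimes\g$. The geometry is \emph{regular} if $\ka$ has positive homogeneity, and \emph{torsion-free} if $\ka$ takes values in $\Lambda^2\p_+\otimes\p$. It is \emph{normal} if $\pa^*\ka=0$, where
\begin{equation}\label{codiff}
\pa^*(Z_1\wedge Z_2\otimes X)=Z_1\otimes[Z_2,X]-Z_2\otimes[Z_1,X]-[Z_1,Z_2]\otimes X .
\end{equation}

An \emph{invariant} of $\om$ of order at most $r$ is a polynomial in the components of the functions $D_{X_1}\cdots D_{X_s}\ka$ with $s\le r$. For each $s$ these derivatives form a $P$-equivariant function $D^s\ka$ on $\G$. Thus $D_Y$, for $Y\in\p$, acts on the components of $D^s\ka$ by a constant linear map.

\subsection{Harmonic curvature}\label{sec-harmonic}

Let $\pa$ be the differential computing the cohomology of $\g_-$ with values in $\g$, and let $\square=\pa\pa^*+\pa^*\pa$. We use the following results of Kostant \cite{kostant}. The operator $\square$ is diagonalisable and preserves every $\g_0$-submodule, and
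\begin{equation}\label{hodge}
\Lambda^k\p_+\otimes\g=\im\pa\oplus\ker\pa^*,\qquad \ker\pa^*=\ker\square\oplus\im\pa^* .
\end{equation}
After complexification, $\ker\square\subseteq\Lambda^2\p_+\otimes\g$ is a multiplicity-free $\g_0$-module. Its irreducible components are generated by the \emph{extremal vectors}
\begin{equation}\label{extremal}
Z_\alpha\wedge Z_\beta\otimes X_{-w\theta} .
\end{equation}
Here the subscripts indicate root spaces, and $\theta$ is the highest root of a simple ideal. The Weyl group element $w$ has length two, and the set $\{\alpha,\beta\}=w\Delta^-\cap\Delta^+$ consists of roots of $\p_+$.

The \emph{harmonic curvature} $\ka_H$ of a regular normal geometry is the component of $\ka$ in $\ker\square$. The next lemma is a special case of a result of \v Cap \cite[Section~3]{cap-corr}.

\begin{Lemma}\label{lem-bianchi}
Let $\EE\subseteq\ker\pa^*\cap(\Lambda^2\p_+\otimes\p)$ be a $P$-submodule. If the harmonic curvature of a regular normal geometry takes values in $\EE$, then so does $\ka$. In particular, $\ka_H=0$ implies $\ka=0$.
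\end{Lemma}

\begin{proof}
Suppose that the homogeneous components $\ka_i$, $i<j$, take values in $\EE$. The Bianchi identity expresses $\pa\ka_j$ through terms $Z\wedge D_X\ka_i$ with $Z\in\p_+$, and terms $\ka_i(\ka_{i'}(\cdot,\cdot),\cdot)$, where $i,i'<j$. The latter terms vanish, since $\ka_{i'}$ is $\p$-valued. For $\psi\in\EE$ we have $\pa^*(Z\wedge\psi)=\pm Z\cdot\psi\in\EE$. Hence $\square\ka_j=\pa^*\pa\ka_j$ takes values in $\EE$. So does the non-harmonic part of $\ka_j$, because $\square$ is diagonalisable and preserves $\EE$.
\end{proof}

\section{Fefferman-type constructions}

\subsection{General procedure}

Let $\wt G\supseteq G$ be a semisimple Lie group with a parabolic subgroup $\wt P$ such that
\[
\g+\tp=\tg,\qquad Q:=G\cap\wt P\subseteq P .
\]
These data define a Fefferman-type construction. Objects belonging to $(\wt G,\wt P)$ are marked with a tilde. Given $(\G\to M,\om)$ of type $(G,P)$, put
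\[
\wt M=\G/Q,\qquad \wt\G=\G\times_Q\wt P .
\]
Then $\G\subseteq\wt\G$, and there is a unique Cartan connection $\om\ind$ of type $(\wt G,\wt P)$ on $\wt\G$ which restricts to $\om$. We have inclusions and isomorphisms of $Q$-modules
\[
\p_+\cong(\g/\p)^*\subseteq(\g/\q)^*\cong(\tg/\tp)^*\cong\tp_+ ,
\]
whose composition we denote by $Z\mapsto\wt Z$. They induce an inclusion $\phi\mapsto\wt\phi$ of $\Lambda^2\p_+\otimes\g$ into $\Lambda^2\tp_+\otimes\tg$. Along $\G$, the curvature $\ka\ind$ is the image of $\ka$ under this inclusion.

We call $(\G,\om)$ \emph{admissible} if it is regular and normal and $\om\ind$ is regular. Equivalently, $\ka$ takes values in $\KK$, the largest $P$-submodule of $\ker\pa^*$ whose elements $\phi$ are such that both $\phi$ and $\wt\phi$ have positive homogeneity. If $\tg$ is $|1|$-graded, every regular normal geometry is admissible.

\subsection{The normalisation process}

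Let $\II\subseteq\tp_+\otimes\tg$ be the part of $\im\wt\pa^*$ of positive homogeneity. We regard its elements as endomorphisms of $\tg$ that vanish on $\tp$. They raise the filtration, so $1+\Psi$ is unipotent for $\Psi\in\II$.

If $\wt\om$ is a Cartan connection and $\Psi\colon\wt\G\to\II$ is $\wt P$-equivariant, then $(1+\Psi)\wt\om$ is again a Cartan connection. By \eqref{structure}, its curvature $\wt\ka_\Psi$ satisfies
\begin{equation}\label{change}
\begin{split}
\wt\ka_\Psi(X+\Psi X,Y+\Psi Y)={}&\wt\ka(X,Y)+[X,\Psi Y]-[Y,\Psi X]-\Psi[X,Y]\\
&+(D_X\Psi)Y-(D_Y\Psi)X+\Psi\wt\ka(X,Y)+[\Psi X,\Psi Y],
\end{split}
\end{equation}
where the derivatives refer to $\wt\om$. We need the standard normalisation \cite[Section~3.1]{book} in the following polynomial form.

\begin{Lemma}\label{lem-norm}
For a regular Cartan connection $\wt\om$ there is a unique equivariant function $\Psi\colon\wt\G\to\II$ such that $(1+\Psi)\wt\om$ is normal. This connection is regular, and the components of $\Psi$ are universal invariants of $\wt\om$ without constant term.
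\end{Lemma}

\begin{proof}
Change $\Psi$ by a function $\Phi$ of homogeneity at least $\ell\ge1$. By \eqref{change}, $\wt\ka_\Psi$ changes only in homogeneity at least $\ell$, and in homogeneity $\ell$ it changes by $\wt\pa\Phi_\ell$. This gives regularity. It also gives uniqueness, since $\wt\pa^*\wt\pa=\wt\square$ is invertible on $\II$.

For existence, write $\II=\II_1\oplus\dots\oplus\II_m$, where each $\II_i$ is a homogeneous eigenspace of $\wt\square$, with eigenvalue $a_i\ne0$, and the homogeneity does not decrease with $i$. The spaces $\II_{\ge i}$ are $\wt P$-submodules. Start with $\Psi=0$. If $\wt\pa^*\wt\ka_\Psi$ takes values in $\II_{\ge i}$, replace $\Psi$ by $\Psi-a_i^{-1}\wt\pa^*\wt\ka_\Psi$. The new $\wt\pa^*\wt\ka_\Psi$ takes values in $\II_{\ge i+1}$. Each of the $m$ steps is polynomial by \eqref{change}, because $(1+\Psi)^{-1}$ is polynomial in $\Psi$.
\end{proof}

For an admissible geometry we apply the lemma to $\om\ind$ and put
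\[
\om\nor=(1+\Psi)\,\om\ind .
\]
The normal geometry $(\wt\G,\om\nor)$ is the \emph{Fefferman space} of $(\G,\om)$. For conformal targets it is the normal Cartan geometry of the induced conformal structure. Since $D\nor_X=D\ind_{(1+\Psi)^{-1}X}$, invariants of $\om\nor$ are invariants of $\om\ind$.

Invariants of $\om\ind$ in turn restrict along $\G$ to invariants of $\om$. Indeed, let $\iota\colon\G\to\wt\G$ be any map with $\iota^*\om\ind=\om$. Then $\ka\ind\circ\iota$ is determined by $\ka$. A further derivative $D\ind_X$ is given by $D_X$ for $X\in\g$, and by the algebraic action for $X\in\tp$. As $\tg=\g+\tp$, induction shows that $(D\ind)^s\ka\ind\circ\iota$ is a linear expression in the derivatives of $\ka$. This expression does not depend on $\iota$.

\subsection{Graded constructions}

\begin{Definition}
A Fefferman-type construction is \emph{graded} if there is $H\in\tp$ with $[H,X]=[E,X]$ for all $X\in\g$.
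\end{Definition}

This holds, for instance, whenever $E\in\q$, and in particular whenever $\wt M=M$.

\begin{Lemma}\label{lem-graded}
For a graded construction, every invariant $f$ of $\om\nor$ satisfies $D_Ef=D\nor_Hf$ along $\G$.
\end{Lemma}

\begin{proof}
The maps $\iota_t(u)=(u\cdot\exp tE)\cdot\exp(-tH)$ satisfy
\[
\iota_t^*\om\ind=\Ad(\exp tH)\Ad(\exp(-tE))\,\om=\om .
\]
So $f\circ\iota_t$ is independent of $t$. Differentiate at $t=0$.
\end{proof}

\section{Reconstruction and characterisation}

\subsection{Reconstruction of the curvature}

Let $\A$ be the algebra of invariants of $\om$, where two polynomials are identified if they agree on all admissible geometries. We say that $f\in\A$ has \emph{degree} $j$ if $D_Ef=-jf$. A component of $\ka$ of homogeneity $j$ has degree $j$, and $D_X$ raises the degree by $i$ for $X\in\g_{-i}$.

By \eqref{structure} we have $[D_Y,D_X]=D_{[Y,X]}$ for $Y\in\p$. Hence $\A$ is generated by the components of $D_{X_1}\cdots D_{X_s}\ka$ with all $X_i\in\g_-$. Regularity then gives
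\[
\A=\mathbb R\oplus\A_+,\qquad \A_+=\bigoplus_{j\ge1}\A_j .
\]
The ideal $\A_+$ consists of the invariants that vanish on the homogeneous model. It contains the restrictions to $\G$ of the components of $\Psi$ and of $(D\nor)^s\ka\nor$.

Let $\W^r\subseteq\A_+$ be spanned by the homogeneous parts of the restricted components of $(D\nor)^s\ka\nor$, $s\le r$. The homogeneous parts $f_j$ of an invariant $f$ can be read off along the fibres of $\G\to M$, because
\begin{equation}\label{parts}
f(u\cdot\exp tE)=\sum_je^{-jt}f_j(u).
\end{equation}
In particular, $f_j$ is obtained by applying a polynomial in $D_E$ to $f$.

\begin{Theorem}\label{thm-rec}
For every Fefferman-type construction and every $j\ge1$, each element of $\A_j$ is a polynomial without constant term in elements of $\W^{j-1}$. If the construction is graded, each element of $\A_j$ is the restriction to $\G$ of an invariant of $\om\nor$ of order at most $j-1$.
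\end{Theorem}

\begin{proof}
It suffices for the first claim to prove
\begin{equation}\label{claim}
\A_j\subseteq N:=\W^{j-1}+\A_+^2
\end{equation}
for all $j$, since the products occurring here have factors of smaller degree. We use induction on $j$. The space $\A_j$ is spanned by products, by the spaces $D_X\A_{j-i}$ with $X\in\g_{-i}$, $i\geq1$, and by the components of $\ka_j$.

We treat the derivatives first. Along $\G$ we have $D_X=D\nor_X+D\nor_{\Psi X}$. The second summand sends a component of $(D\nor)^s\ka\nor$ to a sum of products. Taking homogeneous parts gives
\[
D_X\W^r\subseteq\W^{r+1}+\A_+^2 .
\]
Moreover, $D_X$ preserves $\A_+^2$ and kills constants. The induction hypothesis therefore yields $D_X\A_{j-i}\subseteq N$.

Next, restrict \eqref{change} with $\wt\om=\om\ind$ to $\G$, insert $X,Y\in\g_-$, and take the part of degree $j$ modulo $N$. The left-hand side is $\ka\nor(X,Y)$ plus products, so it contributes nothing. The two derivative terms lie in $N$ by the preceding paragraph, and the last two terms are products. Writing $\Psi_j$ for the part of $\Psi$ of degree $j$, we are left with
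\[
\ka_j(X,Y)+[X,\Psi_jY]-[Y,\Psi_jX]-\Psi_j[X,Y]\equiv0\pmod N .
\]
As $\g$ is semisimple, there is a $\g$-equivariant projection $\pr\colon\tg\to\g$. Applying it, we obtain
\[
\ka_j+\pa\big(\pr\circ\Psi_j|_{\g_-}\big)\equiv0\pmod N .
\]
Now project to $\ker\pa^*$ along $\im\pa$, using \eqref{hodge}. Since $\pa^*\ka_j=0$, the result is $\ka_j\equiv0\pmod N$. This proves \eqref{claim}.

In the graded case, Lemma~\ref{lem-graded} shows that the span of the restricted components of $(D\nor)^s\ka\nor$, $s\le r$, is stable under $D_E$. Hence it equals $\W^r$, and the second claim follows.
\end{proof}

\begin{Corollary}\label{cor-flat}
The Fefferman space of an admissible geometry is flat on an open set $U\subseteq\wt M$ if and only if the original geometry is flat on the image of $U$ in $M$.
\end{Corollary}

\begin{proof}
If $\ka\nor=0$ over $U$, then all elements of all $\W^r$ vanish on the preimage of $U$ in $\G$, by \eqref{parts}. So does $\ka$, by the theorem. Conversely, $\ka=0$ gives $\Psi=0$ and $\ka\nor=0$.
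\end{proof}

\begin{Remark}
The proof is a recursion that computes $\ka_j$. Suppose, for example, that $\ka_i$ vanishes identically for $i<j$. Then $\ka_j$ is found from the degree $j$ part of $\ka\nor|_{\Lambda^2\g_-}$ by applying $\pr$ and projecting to $\ker\pa^*$.
\end{Remark}

\subsection{Characterisation}

We now start from an arbitrary regular normal geometry $(\wt\G\to\wt M,\wt\om)$ of type $(\wt G,\wt P)$.

\begin{Definition}
A \emph{Fefferman reduction} is a submanifold of $\wt\G$ which is locally the image of an open subset of $\G$ under a local isomorphism from the Fefferman space of an admissible geometry $(\G,\om)$ to $(\wt\G,\wt\om)$.
\end{Definition}

Thus $(\wt\G,\wt\om)$ is locally a Fefferman space exactly when it locally admits Fefferman reductions. Let $J^k$ be the manifold of $k$-jets at $0$ of curves in $\wt\G$, so that $J^0=\wt\G$. For a point $u$ of a Fefferman reduction, let $\hat u\in J^k$ be the jet of the curve $t\mapsto u\cdot\exp tE$.

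By Theorem~\ref{thm-rec} and \eqref{parts}, there are an integer $k$ and functions
\[
F_j\colon J^k\to\II,\qquad C\colon J^k\to\KK
\]
such that on every Fefferman reduction
\begin{equation}\label{FC}
F_j(\hat u)=\Psi_j(u),\qquad C(\hat u)=\ka(u).
\end{equation}
There are finitely many $F_j$, and we put $F=\sum_jF_j$. All these functions are universal polynomials in the invariants of $\wt\om$ and their derivatives along the curve. The stated ranges are achieved by composing with linear projections onto $\II$ and $\KK$. For a graded construction we take $k=0$. We fix these polynomials once and for all.

For $X\in\g$ we define a vector field $V_X$ on $J^k$. Put $X_t=\Ad(\exp(-tE))X$. If $\gamma\in J^k$ is the jet of a curve $c$, then $V_X(\gamma)$ is the $k$-jet of the vector field
\begin{equation}\label{V}
t\mapsto\wt\om_{c(t)}^{-1}\Big(X_t+\sum_je^{-jt}F_j(\gamma)X_t\Big)
\end{equation}
along $c$. It projects to the vector $\wt\om^{-1}(X+F(\gamma)X)$ on $\wt\G$, and for $k=0$ this is the entire definition. Since $1+F$ is invertible, the fields $V_X$ span a distribution $\mathcal D$ of rank $\dim\g$. Finally, we put
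\[
R(X,Y)=[V_X,V_Y]-V_{[X,Y]-C(X,Y)} .
\]
Integral manifolds of $\mathcal D$ are always understood to have dimension $\dim\g$.

\begin{Theorem}\label{thm-char}
Consider any Fefferman-type construction and any regular normal geometry $(\wt\G,\wt\om)$ of type $(\wt G,\wt P)$.
\begin{enumerate}
\item[(a)] Locally, the Fefferman reductions are exactly the projections to $\wt\G$ of those integral manifolds of $\mathcal D$ on which $R$ vanishes. The original Cartan connection is given by $\om(V_X)=X$.
\item[(b)] The germ at $u$ of a Fefferman reduction, together with $\om$, is determined by $\hat u\in J^k$. For a graded construction it is determined by $u$.
\item[(c)] If $(\wt\G,\wt\om)$ is real-analytic, then $\gamma\in J^k$ lies on an integral manifold as in {\rm (a)} if and only if $R$ and all its iterated Lie derivatives along the fields $V_X$ vanish at $\gamma$.
\end{enumerate}
\end{Theorem}

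\begin{proof}
(a) Consider a Fefferman reduction. Right translation by $\exp tE$ carries $\xi_X$ to $\xi_{X_t}$, and $\wt\om(\xi_{X_t})=X_t+\Psi X_t$. By \eqref{parts}, \eqref{FC} and \eqref{V}, the map $u\mapsto\hat u$ therefore sends $\xi_X$ to $V_X$. Its image is an integral manifold of $\mathcal D$, and $R$ vanishes there by \eqref{structure}.

Conversely, let $\cS$ be an integral manifold on which $R=0$, and define $\om$ on $\cS$ by $\om(V_X)=X$. The projection $\cS\to\wt\G$ pulls $\wt\om$ back to $(1+F)\om$. It is thus an immersion, and we locally identify $\cS$ with its image. As $F$ vanishes on $\tp$, the fields $V_Y$ with $Y\in\q$ are fundamental fields of $\wt\G$.

Since $C$ takes values in $\KK$, we have $[V_Y,V_X]=V_{[Y,X]}$ on $\cS$ for $Y\in\p$. So the fields $V_Y$, $Y\in\p$, generate a free local action of $P$, for which $\om$ is equivariant. Choose a small slice $M\subseteq\cS$ transverse to the orbits. This identifies an open subset of $\cS$ with an open subset of $\G=M\times P$, and $\om$ extends equivariantly to a Cartan connection on $\G$, as in \cite[Theorem~2.7]{cap-corr}. Its curvature equals $C$ along the slice. Since $\KK$ is a $P$-module, $(\G,\om)$ is admissible.

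The inclusion of $\cS$ extends to a local isomorphism of principal bundles from $\G\times_Q\wt P$ to $\wt\G$. Along $\cS$, the forms $\wt\om$ and $(1+F)\om\ind$ agree on $T\cS$ and on vertical vectors, hence on all vectors. By equivariance, $\wt\om=(1+\Psi')\om\ind$ for an equivariant function $\Psi'$ with values in $\II$. Since $\wt\om$ is normal, the uniqueness in Lemma~\ref{lem-norm} gives $\wt\om=\om\nor$.

(b) An integral manifold is swept out from any of its points by the flows of the fields $V_X$.

(c) The condition is clearly necessary. Suppose that it holds. By Nagano's theorem \cite{nagano}, the orbit $\cS$ of $\gamma$ under the flows of the $V_X$ is an analytic submanifold, whose tangent spaces are spanned by iterated brackets of these fields. Pull $R(X,Y)$ back by a composition of flows and evaluate at $\gamma$. The result is analytic in the flow parameters and has vanishing Taylor series. Hence $R=0$ on $\cS$. The fields $V_X$ are then involutive along $\cS$, so $T\cS=\mathcal D$.
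\end{proof}

For $k=0$ and $F=0$, an integral manifold of $\mathcal D$ is just a local reduction of $\wt\om$ to a $\g$-valued connection, i.e., a holonomy reduction in the sense of \cite{cgh}. The next corollary shows that the usual consequences of a holonomy reduction survive in the non-normal case. We write $\mathfrak{aut}$ for the Lie algebra of germs of infinitesimal automorphisms at a point.

\begin{Corollary}\label{cor-graded}
Consider a graded Fefferman-type construction and admissible geometries.
\begin{enumerate}
\item[(a)] If a local isomorphism between the Fefferman spaces of $\G_1$ and $\G_2$ maps one point of $\G_1$ into $\G_2$, then near that point it is induced by a local isomorphism of the original geometries.
\item[(b)] At corresponding points of $\wt M$ and $M$,
\[
0\le\dim\mathfrak{aut}(\wt M)-\dim\mathfrak{aut}(M)\le\dim\tg-\dim\g .
\]
\end{enumerate}
\end{Corollary}

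\begin{proof}
Isomorphisms preserve the fields $V_X$, so (a) follows from Theorem~\ref{thm-char}(b). For (b), note first that $\mathfrak{aut}(M)$ embeds into $\mathfrak{aut}(\wt M)$ by naturality. Any $\xi\in\mathfrak{aut}(\wt M)$ commutes with the $V_X$. If it is tangent to $\G$ at one point, it is therefore tangent to $\G$ nearby and preserves $\om$. This amounts to $\dim\tg-\dim\g$ linear conditions on $\xi$.
\end{proof}

The upper bound in (b) is attained by the homogeneous model.

\section{Normality}

Let $\fc$ be the largest ideal of $\p$ contained in $\q$. Since $G$ is connected, all ideals of $\p$ are $P$-invariant, and
\[
\fc=\bigcap_{p\in P}\Ad(p)\q .
\]
The algebraic arguments of this section are made after complexification, without change of notation.

\subsection{Torsion-free induced connections}

\begin{Lemma}\label{lem-extremal}
Let $\phi=Z_1\wedge Z_2\otimes X$ be an extremal vector \eqref{extremal} with $X\in\fc$. Let $\fk\subseteq\g$ be the common kernel of $Z_1,Z_2\in(\g/\p)^*$.
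\begin{enumerate}
\item[(a)] $[X,Z_1]=[X,Z_2]=0$.
\item[(b)] $[X,\fk\cap\g_-]\subseteq\C X$, and $[X,\fk]\subseteq\fc$.
\item[(c)] If $[X,\g]\subseteq\p$, then $X$ is a multiple of $Z_1$ or of $Z_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The first factors of the three terms in \eqref{codiff} lie in different root spaces. Hence $\pa^*\phi=0$ forces each term to vanish.

(b) Choose $B_1,B_2\in\g_-$ dual to $Z_1,Z_2$. For $A\in\fk\cap\g_-$, the equation $\pa\phi(A,B_1,B_2)=0$ says that $[A,X]$ is a multiple of $X$. The second claim follows, since $\fk=\p\oplus(\fk\cap\g_-)$ and $\fc$ is an ideal of $\p$.

(c) The root vector $X$ lies in $\g_0$ or in $\p_+$. The first case is impossible, as $\g_0$ acts faithfully on $\g_-$. So $-w\theta$ is a positive root, and it belongs to $w\Delta^-\cap\Delta^+=\{\alpha,\beta\}$.
\end{proof}

\begin{Theorem}\label{thm-normal}
For every Fefferman-type construction and every regular normal geometry $(\G,\om)$, the following are equivalent:
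\begin{enumerate}
\item[(a)] $\om\ind$ is torsion-free;
\item[(b)] the harmonic curvature of $\om$ takes values in $\Lambda^2\p_+\otimes\fc$.
\end{enumerate}
If these conditions hold, then $\om\ind$ is regular and normal.
\end{Theorem}

\begin{proof}
Condition (a) says that $\ka$ is $\q$-valued at all points of $\G$. By $P$-equivariance, this means that $\ka$ is $\fc$-valued. As $\Lambda^2\p_+\otimes\fc$ is preserved by $\square$, we get (b).

Conversely, assume (b). Let $\EE$ be the $P$-module generated by $\ker\square\cap(\Lambda^2\p_+\otimes\fc)$. It is contained in $\ker\pa^*\cap(\Lambda^2\p_+\otimes\fc)$. By Lemma~\ref{lem-bianchi}, $\ka$ takes values in $\EE$, which proves (a). A torsion-free connection is regular.

It remains to prove $\wt\pa^*\wt\phi=0$ for $\phi\in\EE$. The space $\EE$ is spanned by the translates, under the complex parabolic group, of the extremal vectors with $X\in\fc$. Let $\phi=Z_1\wedge Z_2\otimes X$ be such a translate. Parts (a) and (c) of Lemma~\ref{lem-extremal} and the inclusion $[X,\fk]\subseteq\fc$ hold for it as well.

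We have $X\in\q$, and $Z\mapsto\wt Z$ is $\q$-equivariant. So $[X,\wt Z_1]=[X,\wt Z_2]=0$, and \eqref{codiff} gives
\[
\wt\pa^*\wt\phi=-[\wt Z_1,\wt Z_2]\otimes X .
\]
Let $\Pi\subseteq\tp_+$ be the plane spanned by $\wt Z_1$ and $\wt Z_2$. We will show that $\Pi$ is a subalgebra. This finishes the proof, since a two-dimensional nilpotent Lie algebra is abelian.

Under $\tp_+\cong(\g/\q)^*$, the plane $\Pi$ is the annihilator of $\fk$. The inclusion $[X,\fk]\subseteq\q$ therefore gives
\[
[X,\tp_+]\subseteq\Pi .
\]
Suppose first that $[X,\tp_+]\ne0$. Then $\Pi$ has a basis $Z,Z'$ with $Z=[X,W]$ for some $W\in\tp_+$. As $X$ commutes with $Z'$, we get $[Z',Z]=[X,[Z',W]]\in\Pi$.

Suppose next that $[X,\tp_+]=0$, i.e., $[X,\g]\subseteq\q$. By Lemma~\ref{lem-extremal}(c) we may assume $X=Z_1$. The coroot $h$ corresponding to $X$ lies in $[X,\g]\subseteq\q$. It acts on $Z_1$ with eigenvalue $2$. It acts on $Z_2$ with a non-negative eigenvalue, because $[X,Z_2]=0$. Hence $[\wt Z_1,\wt Z_2]$ lies in an eigenspace of $h$ with eigenvalue at least $2$. As a $\q$-module, $\tp_+\cong(\g/\q)^*$ embeds into $\g^*\cong\g$, with $\wt Z_1$ going to $Z_1$. Since $X$ is a long root vector, the eigenvalues of $h$ on $\g$ are at most $2$, and the eigenspace for $2$ is $\C X$. Thus $[\wt Z_1,\wt Z_2]\in\C\wt Z_1$.
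\end{proof}

Normal conformal and projective Cartan connections are torsion-free. Hence we obtain a complete criterion for these targets.

\begin{Corollary}\label{cor-criterion}
If the target geometry is conformal or projective, then $\om\ind$ is normal if and only if $\ka_H$ takes values in $\Lambda^2\p_+\otimes\fc$.
\end{Corollary}

\subsection{Classification for conformal targets}

Let $\tg=\fso(V)$ with $\dim V\ge5$, and let $\tp$ be the stabiliser of the line through a null vector $v$. In the table below, the complexifications of $\g$, $V$ and $\p$ are listed. The letter $U$ denotes the standard representation, and $\p_I$ is the parabolic subalgebra with crossed nodes $I$ in the Bourbaki numbering.

\begin{center}
\begin{tabular}{llll}
$\g$ & $V$ & $\p$ & examples\\ \hline
$\fsl_{n+1}$, $n\ge2$ & $U\oplus U^*$ & $\p_{1,n}$ & almost CR, Lagrangean contact\\
$\fsl_3$ & $U\oplus U^*$ & $\p_1$, $\p_2$ & projective surfaces\\
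$\fsp_{2m}$, $m\ge2$ & $U\oplus U$ & $\p_2$, $\p_{1,2}$ & quaternionic contact, contact path\\
$G_2$ & $\C^7$ & $\p_1$ & $(2,3,5)$-distributions\\
$\fso_7$ & spinors & $\p_3$ & $(3,6)$-distributions
\end{tabular}
\end{center}

\begin{Theorem}\label{thm-class}
Consider a Fefferman-type construction with conformal target such that $\g\ne\tg$ and the complexification of $\g$ is simple. Let $(\G,\om)$ be regular and normal. If the construction appears in the table, then $\om\ind$ is normal if and only if $\om$ is torsion-free. Otherwise $\om\ind$ is normal if and only if $\om$ is flat.
\end{Theorem}

\begin{proof}
If no extremal vector has $X\in\fc$, then normality is equivalent to flatness, by Corollary~\ref{cor-criterion} and Lemma~\ref{lem-bianchi}. So assume that $Z_1\wedge Z_2\otimes X$ is an extremal vector with $X\in\fc$. In particular, $\g$ has rank at least two.

\emph{Step 1: $X$ has rank two on $V$.} The conjugates of $X$ under the complex parabolic group are nilpotent elements of $\q$, so they kill $v$. Hence $X$ kills $v$ and $\p v$. For $A\in\fk\cap\g_-$, Lemma~\ref{lem-extremal}(b) gives $XAv=AXv+[X,A]v=0$. Thus $X$ vanishes on $\fk v+\C v$. This subspace has codimension two in $\g v+\C v=v^\perp$, so the rank of $X$ is at most three. A non-zero skew endomorphism of rank at most three has rank two.

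\emph{Step 2: the representation.} By Step 1, the Jordan type of $X$ is $(2,2,1,\dots,1)$ or $(3,1,\dots,1)$. Let $h$ be the corresponding coroot. Some root takes the value $1$ on $h$, and its root vector acts non-trivially on $V$. So $h$ has eigenvalues of both parities on $V$, which excludes the second type. Since $X$ is a long root vector, $V$ has Dynkin index $\frac12\operatorname{tr}_V(h^2)=2$.

By Dynkin's tables \cite{dynkin}, the irreducible representations of index $1$ are the standard representations of $\fsl_{n+1}$ and $\fsp_{2m}$ and their duals. Those of index $2$ are the vector representations of $\fso_n$, $n\ge5$, the spin representation of $\fso_7$, the half-spin representations of $\fso_8$, and the seven-dimensional representation of $G_2$. As $V$ is self-dual, we get $V=V'\oplus\C^t$ with $\C^t$ trivial. Here $V'$ is either irreducible of index $2$, or $U\oplus U^*$ for $\fsl_{n+1}$ or $\fsp_{2m}$.

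\emph{Step 3: $t=0$.} If $t\ge2$, the ratio of two invariant linear forms is a non-constant invariant function on the quadric. This contradicts the existence of an open orbit. If $t=1$, the component of $v$ in $\C$ is non-zero, so $\q$ is the stabiliser of a non-null vector in $V'$. This stabiliser is one of $\fso_{n-1}$, $G_2$, $\fsl_3$, $\fsl_n$, $\fsp_{2m-2}$, and hence semisimple. But the non-zero ideal $\fc$ of $\p$ meets $\p_+$, and $\fc\cap\p_+$ is a nilpotent ideal of $\q$. This is a contradiction.

\emph{Step 4: the parabolic subalgebra.} Since $\g\ne\tg$, four cases remain.

For $G_2$ and for the spin representation of $\fso_7$, the subalgebra $\q$ is the maximal parabolic $\p_1$, respectively $\p_3$. Hence $\fc=\q=\p$.

For $\fsl_{n+1}$, write $v=(e,f)$ with $e,f\neq0$ and $f(e)=0$. Then $\q$ is an ideal of codimension one in $\p_{1,n}$. Its only proper invariant subspaces in $U$ are $\C e$ and $\ker f$. So $\p$ is $\p_{1,n}$, $\p_1$ or $\p_n$. In the first case $\fc=\q$ contains all root vectors of $\p$. The other two cases are dual to each other. For $\p=\p_1$, an element of $\fc$ acts by one and the same scalar on $e$ and on all covectors annihilating $e$. Being trace-free, it acts by zero, so $\fc=\p_+$. The harmonic curvature of a projective structure is the $\g_0$-valued Weyl tensor for $n\ge3$, and the $\p_+$-valued Cotton tensor for $n=2$. Our assumption thus forces $n=2$.

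For $\fsp_{2m}$, write $v=(u_1,u_2)$, where $u_1,u_2$ span an isotropic plane. Then $\q$ consists of the elements acting on this plane by a scalar, and it is an ideal in $\p_2$. The non-zero invariant isotropic subspaces are the plane and the lines in it. So $\p$ is $\p_2$, $\p_{1,2}$ or $\p_1$. In the first two cases $\fc=\q$ contains all long root vectors of $\p$. If $\p=\p_1$ stabilises $\C u_1$, an element of $\fc$ acts on $u_1^\perp$ by a scalar. The scalar is zero, since the action on $u_1^\perp/\C u_1$ is symplectic. Hence $\fc$ is the highest root space. The only extremal vector for $\p_1$ has $X\in\g_0$, so this case does not occur.

We have arrived at the table. In each of its rows, every extremal vector with $X\in\p$ has $X\in\fc$. So $\ka_H$ is $\fc$-valued if and only if it is $\p$-valued. By Lemma~\ref{lem-bianchi}, the latter is equivalent to torsion-freeness of $\om$. Now apply Corollary~\ref{cor-criterion}.
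\end{proof}

The constructions in the table are known ones, and their Lie algebras are familiar from conformal holonomy, cf.\ \cite{alt-transitive}. The theorem says that there are no others, and it gives one proof of normality for all of them.

\section{Comparison with known constructions}

\subsection{Projective structures}

Take $G=\mathrm{SL}(n+1)\subseteq\mathrm{Spin}(n+1,n+1)$, with $P$ the stabiliser of a ray, as in \cite{hsstz}. Write $v=(e,f)\in U\oplus U^*$, and let $K\in\tg$ act by $1$ on $U$ and by $-1$ on $U^*$. The grading element acts on $e$ by $\frac n{n+1}$ and on $f$ by $\frac1{n+1}$. Hence
\[
H=E-\frac{n-1}{2(n+1)}K
\]
stabilises the line through $v$. Since $K$ centralises $\g$, the construction is graded.

Theorem~\ref{thm-class} recovers the fact that the induced connection is normal only for $n=2$ or in the flat case \cite[Proposition~3.8]{hsstz}. The formula in \cite[Theorem~5.7]{hsstz} says that $F$ may be taken to be $X\mapsto\frac12\wt\ka(K,X)$, followed by a projection onto $\II$. The characterisation in \cite[Theorem~4.14]{hsstz} is a closed-form counterpart of Theorem~\ref{thm-char} for this construction.

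\subsection{Almost CR structures}

Take $G=\mathrm{SU}(p+1,q+1)\subseteq\mathrm{SO}(2p+2,2q+2)$, with $P$ the stabiliser of a complex null line. Regular normal geometries of this type describe partially integrable almost CR structures of hypersurface type with non-degenerate Levi form, together with a root of the canonical bundle \cite[Section~4.2.4]{book}. They are torsion-free exactly when the structure is integrable. Here $E\in\q$, so the construction is graded. The reduction $\G\subseteq\wt\G$ amounts to a special unitary structure on the conformal standard tractor bundle, which is parallel for $\om\ind$.

The eigenvalues of $E$ on $\g$ and on $\tg$ lie between $-2$ and $2$. By Lemma~\ref{lem-graded}, the components of $\Psi$ have degree at most $4$, and those of $\ka$ have degree at most $5$. Our results therefore specialise as follows.

\begin{Corollary}
Let $M$ be a partially integrable almost CR manifold as above, not necessarily integrable, and let $\wt M$ be its Fefferman space.
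\begin{enumerate}
\item[(a)] In frames adapted to the special unitary structure, the difference $\om\nor-\om\ind$ and the CR Cartan curvature are universal polynomials in the conformal Cartan curvature and its derivatives, of order at most $3$ and $4$, respectively.
\item[(b)] $\wt M$ is conformally flat if and only if $M$ is locally CR equivalent to the hyperquadric.
\item[(c)] A conformal diffeomorphism between two such Fefferman spaces that matches the special unitary structures at one point is induced near that point by a CR diffeomorphism.
\item[(d)] The conformal structures arising in this way are locally those for which the distribution spanned by the fields $\wt\om^{-1}(X+FX)$, $X\in\mathfrak{su}(p+1,q+1)$, has an integral manifold on which $R=0$.
\end{enumerate}
\end{Corollary}

For a one-parameter family of Lorentzian Fefferman structures over almost CR manifolds, explicit characterisations in terms of underlying tensors were obtained in \cite{taghavi}.

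\end{document}
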